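\documentclass[reqno,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{definition}{Definition}
\numberwithin{equation}{section}

\title[Free boundary growth for the porous medium equation]{A direct proof of the
free boundary growth estimates for the porous medium equation near the heat equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Ara\'ujo proved that bounded nonnegative weak solutions of $u_t=\Delta u^m$ vanish
at the free boundary to any prescribed order $\mu$, provided $m>1$ is close enough
to $1$. We give a direct proof. The maximum principle bounds the gradient of
$u^{1/\mu}$, and the balance of mass in a single ball does the rest. No H\"older or
Harnack estimate for the degenerate equation is needed, and there is no iteration.
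For $\mu\ge2$ the proof gives the explicit range $m\le 1+1/(\mu+d)$ in dimension
$d$, while the estimate fails for $m>1+1/\mu$.
\end{abstract}

\maketitle

\section{Introduction}

This note concerns the rate at which nonnegative solutions of the \emph{porous
medium equation}
\begin{equation}\label{pme}\tag{$m$-pme}
u_t=\Delta u^m,\qquad m>1,
\end{equation}
vanish at their free boundary $\mathcal F(u)=\partial\{u>0\}$. We refer to \cite{V}
for the general theory.

Bounded solutions are locally H\"older continuous \cite{DF}. In one space dimension
$u^{m-1}$ is Lipschitz in space \cite{Ar}, but in higher dimensions this may fail
when a hole in the support closes \cite{AG}. What one can hope for is shown by the
travelling wave
\begin{equation}\label{wave}
u(t,x)=\Big(\frac{m-1}{m}\,(x_1+t)_+\Big)^{\frac1{m-1}},
\end{equation}
which vanishes to order $1/(m-1)$, and hence faster and faster as $m\searrow1$.

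Ara\'ujo \cite[Theorem 1]{A} showed that all bounded solutions share this
improvement: for each $\mu>0$ there is $m_\mu>1$ such that, if $1<m\le m_\mu$,
solutions are $O(\rho^\mu)$ in intrinsic cylinders of radius $\rho$ at free boundary
points. See \cite{PS} for a related result. The proof in \cite{A} rests on the
H\"older estimates of DiBenedetto, Gianazza and Vespri \cite{DGV} and on their
stability as $m\searrow1$. These allow a passage to the heat equation, where the
strong maximum principle yields a flatness lemma by contradiction. The lemma is then
iterated in shrinking cylinders. The argument gives no value for $m_\mu$.

Our starting point is that vanishing to order $\mu$ for $u$ is just linear growth
for $w=u^{1/\mu}$. The equation for $w$ contains a large multiple of
$w^{\mu(m-1)-1}|\nabla w|^2$. If $\mu(m-1)<1$, this term is decreasing in $w$, so
differentiating it produces an absorption term for $|\nabla w|^2$, and the maximum
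principle bounds $\nabla w$. This proves the estimate at the time of the free
boundary point. The same bound controls the flux through a sphere, which extends the
estimate to the whole intrinsic cylinder. The only result we quote is the classical
solvability of the Dirichlet problem with smooth positive data, and no constant from
it enters the estimates.

The tools are classical. Bernstein's method was applied to \eqref{pme} by Aronson
\cite{Ar} and, for $(m-1)^2(d-1)<1$, by B\'enilan \cite{B}; see the account in
\cite{DS}. The closest gradient bounds are those of Hu, Qian and Zhang \cite{HQZ} and
of David and Santambrogio \cite{DS}. For the Cauchy problem, \cite{DS} bounds the
gradient of a range of powers of $u$ that includes ours, and Lemma \ref{grad} below
is a local form of that estimate. Local estimates of this type for smooth positive
solutions appear in \cite{X,Z,HM}, and in \cite{SY} for every $m$ and a large power
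of $u$. Deducing regularity in time from regularity in space is an idea of Kruzhkov
\cite{K} and Gilding \cite{G}, and Lemma \ref{approx} uses Oleinik's test function
\cite{OKC}. The contribution of this note is to show that these elementary devices
suffice for the theorem of \cite{A}, with a nearly optimal $m_\mu$. We do not revisit
the applications to equations with a source term given in \cite[Section 4]{A}.

Section \ref{pre} contains the notation and the statements, and Section \ref{proof}
contains the proofs.

\section{Preliminaries and main results}\label{pre}

\subsection*{Notation and intrinsic cylinders}

Let $B_\rho(x_0)\subset\mathbb R^d$ be the open ball of radius $\rho$ about $x_0$,
and $B_\rho=B_\rho(0)$. As in \cite{A}, we write
\[
I^\theta_\rho(t_0)=(t_0-\rho^\theta,t_0],\qquad
G^\theta_\rho=I^\theta_\rho(0)\times B_\rho,\qquad G_1=(-1,0]\times B_1,
\]
where the exponent attached to the order $\mu$ is
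\[
\theta=\theta(\mu,m)=2-\mu(m-1).
\]
We also fix two closed cylinders,
\[
Q=[-\tfrac78,0]\times\overline{B_{7/8}},\qquad
Q'=[-\tfrac34,0]\times\overline{B_{3/4}}.
\]

\begin{definition}
A nonnegative function $u\in L^\infty(G_1)$ is a weak solution of \eqref{pme} in
$G_1$ if
\[
\iint_{G_1}\big(u\,\varphi_t+u^m\Delta\varphi\big)=0
\qquad\text{for all }\varphi\in C_c^\infty\big((-1,0)\times B_1\big).
\]
\end{definition}

An integration by parts shows that the bounded solutions of
\cite[Definition 1]{A} have this property. Pointwise statements refer to the
continuous representative of $u$. We need it only in $Q'$, where
Theorem \ref{lip} provides it. The free boundary $\mathcal F(u)$ is the boundary of
$\{u>0\}$ relative to $G_1$, so $u=0$ on $\mathcal F(u)$.

\subsection{Main results}

For $0<\mu<\infty$, put
\[
m_\mu=1+\frac1{d+\max\{\mu,2\}},
\]
and note that $1<m_\mu<1+1/\mu$. The first result is \cite[Theorem 1]{A}, with this
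value of $m_\mu$ and with any $\rho_0\le1/4$.

\begin{theorem}[Growth at free boundary points]\label{main}
Let $0<\mu<\infty$ and $1<m\le m_\mu$, and let $u$ be a nonnegative bounded weak
solution of \eqref{pme} in $G_1$. Then
\[
\sup_{I^\theta_\rho(t_0)\times B_\rho(x_0)}u\le C\rho^{\mu}
\]
for all $(t_0,x_0)\in\mathcal F(u)\cap G^\theta_{1/2}$ and $0<\rho\le1/4$, where $C$
depends only on $d$, $\mu$ and $\|u\|_{\infty,G_1}$.
\end{theorem}

By \eqref{wave}, the estimate is false when $\mu>1/(m-1)$. Thus, for
$1<m\le1+1/(d+2)$, the best order of vanishing lies between $\frac1{m-1}-d$ and
$\frac1{m-1}$.

The proof also gives the following result. Its last assertion is the homogeneous
case of \cite[Theorem 3]{A}.

\begin{theorem}[Local Lipschitz regularity]\label{lip}
Let $\mu\ge2$, and let $m$ and $u$ be as in Theorem \ref{main}. Then $u$ has a
continuous representative in $Q'$. The function $u^{1/\mu}$ is Lipschitz in $x$
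there, and $u$ is Lipschitz in $x$ and $\frac12$-H\"older in $t$, with constants
depending only on $d$, $\mu$ and $\|u\|_{\infty,G_1}$.
\end{theorem}

\subsection*{An auxiliary result}

For positive data, \eqref{pme} is not degenerate: one may change $s\mapsto s^m$
outside the range of the data to make the equation uniformly parabolic. The following
is therefore part of the classical theory, see \cite[Chapter V, \S6]{LSU} and
\cite[Chapter 3]{V}.

\begin{theorem}\label{classical}
Let $B$ be a ball, $D=(\tau,0]\times B$, and let $g\in C^\infty(\overline D)$ be
positive. Then \eqref{pme} has a solution $v\in C(\overline D)\cap C^\infty(D)$, with
$\nabla v$ bounded, such that $v=g$ on the parabolic boundary of $D$ and
$\min g\le v\le\max g$.
\end{theorem}

\subsection*{Parameter regime}

It suffices to prove Theorem \ref{main} for $\mu\ge2$. Indeed, if $\mu<2$, then
$m_\mu=m_2$, $\rho^2\le\rho^\mu$, and the cylinders with exponent $\theta(\mu,m)$ are
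contained in those with exponent $\theta(2,m)$.

From now on $\mu\ge2$ and $1<m\le1+1/(\mu+d)$. We set
\[
\gamma=\mu(m-1)=2-\theta,\qquad \delta=\frac d{\mu+d},\qquad
M=1+\|u\|_{\infty,G_1}.
\]
The restriction on $m$ reads $\gamma\le\mu/(\mu+d)$. Consequently
\begin{equation}\label{regime}
0<\gamma\le1-\delta,\qquad d\gamma\le\mu(1-\gamma),\qquad 1<\theta<2,\qquad m<2.
\end{equation}
The letter $C$ denotes constants depending only on $d$, $\mu$ and $M$.

\section{Proof of Theorems \ref{main} and \ref{lip}}\label{proof}

We prove the estimates for smooth positive solutions, and then approximate.

\begin{lemma}[Gradient bound]\label{grad}
Let $v$ be a smooth solution of \eqref{pme} in $Q$ with $0<v\le M$, and let
$w=v^{1/\mu}$. Then $|\nabla w|\le L$ in $Q'$, for some $L=L(d,\mu,M)\ge1$.
\end{lemma}

\begin{proof}
Put $z=|\nabla w|^2$ and $\beta=m\mu-1=\mu-1+\gamma$, so that $\mu-1\le\beta\le\mu$.
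Substituting $v=w^\mu$ in \eqref{pme} gives
\[
w_t=m\big(w^\gamma\Delta w+\beta w^{\gamma-1}z\big).
\]
Since $z_t=2\nabla w\cdot\nabla w_t$ and
$2\nabla w\cdot\nabla\Delta w=\Delta z-2|D^2w|^2$, we get
\[
\frac{w^{2-\gamma}}m\,z_t=w^2\Delta z+2\beta w\,\nabla w\cdot\nabla z
-2w^2|D^2w|^2+2\gamma zw\Delta w-2\beta(1-\gamma)z^2 .
\]
From $|\Delta w|\le\sqrt d\,|D^2w|$ we have
$2\gamma zw\Delta w\le2w^2|D^2w|^2+\frac d2\gamma^2z^2$. By \eqref{regime} and
$\mu\ge2$,
\[
2\beta(1-\gamma)-\frac d2\gamma^2
\ge(1-\gamma)\Big(2(\mu-1)-\frac\mu2\Big)\ge1-\gamma\ge\delta .
\]
Hence
\begin{equation}\label{absorb}
\delta z^2\le w^2\Delta z+2\beta w\,\nabla w\cdot\nabla z-\frac{w^{2-\gamma}}m\,z_t .
\end{equation}

Let $\zeta=(t+\frac78)(\frac{49}{64}-|x|^2)$. This function vanishes on the parabolic
boundary of $Q$, and in $Q$ it satisfies $0\le\zeta\le1$, $\zeta_t\le1$,
$|\nabla\zeta|\le2$ and $|\Delta\zeta|\le2d$. Let $K=\max_Q\zeta|\nabla w|$. We may
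assume $K>0$, so the maximum is attained at a point where $\zeta>0$. The function
$K^2\zeta^{-2}$ touches $z$ from above at that point. There we therefore have
\[
z=\frac{K^2}{\zeta^2},\qquad
|\nabla z|\le\frac{4K^2}{\zeta^3},\qquad
\Delta z\le\frac{(24+4d)K^2}{\zeta^4},\qquad
z_t\ge-\frac{2K^2}{\zeta^3}.
\]
Insert these in \eqref{absorb}, use $w\le M$, and multiply by $\zeta^4/K^2$. The
result is
\[
\delta K^2\le(26+4d)M^2+8\mu MK .
\]
Thus $K\le C$. As $\zeta\ge1/40$ in $Q'$, the lemma follows.
\end{proof}

\begin{proposition}[Balance of mass]\label{growth}
Let $v$ be as in Lemma \ref{grad}. Then
\begin{equation}\label{modulus}
|v(t,x)-v(s,y)|\le C\big(|x-y|+|t-s|^{1/2}\big)\qquad\text{in }Q',
\end{equation}
and, for all $(t_0,x_0)\in G^\theta_{1/2}$ and $0<\rho\le1/4$,
\begin{equation}\label{sup}
\sup_{I^\theta_\rho(t_0)\times B_\rho(x_0)}v\le C\big(v(t_0,x_0)+\rho^\mu\big).
\end{equation}
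\end{proposition}

\begin{proof}
Let $B\subset B_{3/4}$ be a ball of radius $r$, and let $v_B(t)$ be the mean of
$v(t,\cdot)$ over $B$. By Lemma \ref{grad},
$|\nabla v^m|\le2\mu L\,w^{\mu-1+\gamma}$ in $Q'$. The equation and the divergence
theorem then give, for $-\frac34\le s\le t\le0$,
\begin{equation}\label{mass}
|v_B(t)-v_B(s)|\le2d\mu L\,\frac{t-s}r\,
\max_{[s,t]\times\overline B}w^{\mu-1+\gamma}.
\end{equation}

Lemma \ref{grad} also gives $|\nabla v|\le C$ in $Q'$. Given $s<t$ and
$x\in\overline{B_{3/4}}$, choose $B$ with $x\in\overline B$ and
$r=\frac12(t-s)^{1/2}$. Then $|v(t,x)-v(s,x)|\le Cr+C(t-s)/r$ by \eqref{mass}, and
\eqref{modulus} follows.

For \eqref{sup}, take $B=B_\rho(x_0)$. Since $\theta>1$, the cylinder
$[t_0-\rho^\theta,t_0]\times\overline B$ lies in $Q'$. Let $S$ be the maximum of $w$
on it, attained at time $s$, and let $R=w(t_0,x_0)+L\rho$. It is enough to show that
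$S\le CR$, so we may assume $S>4R$. By Lemma \ref{grad},
\[
w(t_0,\cdot)\le R\qquad\text{and}\qquad w(s,\cdot)\ge S-2L\rho\ge S/2
\qquad\text{in }B.
\]
Moreover $(t_0-s)/\rho\le\rho^{\theta-1}=\rho^{1-\gamma}\le R^{1-\gamma}$. So
\eqref{mass} yields
\[
(S/2)^\mu\le R^\mu+2d\mu L\,R^{1-\gamma}S^{\mu-1+\gamma}.
\]
Divide by $S^\mu$. Since $R/S<1$ and $\mu\ge1-\gamma\ge\delta$, we obtain
$2^{-\mu}\le(1+2d\mu L)(R/S)^\delta$, that is, $S\le CR$.
\end{proof}

\begin{lemma}[Approximation]\label{approx}
Let $u$ be a nonnegative bounded weak solution of \eqref{pme} in $G_1$. There are
smooth solutions $u_n$ of \eqref{pme} in $Q$, with $0<u_n\le M$, such that
$u_n\to u$ in $L^{m+1}(Q)$.
\end{lemma}

\begin{proof}
Let $B=B_{9/10}$. For $n>10$, let $\eta_n\ge0$ be a space-time mollifier supported in
$(0,\frac1n)\times B_{1/n}$, so that convolution with $\eta_n$ involves only earlier
times. On $[-\frac9{10},0]\times\overline B$, the functions
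\[
a_n=\eta_n*u,\qquad b_n=\eta_n*u^m+\frac1n
\]
are smooth and satisfy $\partial_ta_n=\Delta b_n$ and $0<b_n\le M^m$. Also
$a_n\to u$, $b_n\to u^m$ and $b_n^{1/m}\to u$ in $L^1$. Passing to a subsequence, we
can fix $\tau\in(-\frac9{10},-\frac78)$ such that
\[
e_n:=(b_n^{1/m}-a_n)(\tau,\cdot)\to0\quad\text{in }L^1(B).
\]
Let $u_n$ be the solution given by Theorem \ref{classical} in $D=(\tau,0]\times B$
with $g=b_n^{1/m}$. Then $0<u_n\le M$, and $u_n$ is smooth in $Q\subset D$.

Define
\[
\Phi_n(t,x)=\int_\tau^t(u_n^m-b_n)(s,x)\,ds .
\]
Both $\Phi_n$ and $\partial_t\Phi_n$ have bounded spatial gradient and vanish for
$x\in\partial B$. Integrating $\partial_t(u_n-a_n)=\Delta(u_n^m-b_n)$ in time gives
$\Delta\Phi_n=u_n-a_n-e_n$. Therefore
\[
\iint_D(u_n-a_n-e_n)(u_n^m-b_n)=\iint_D\Delta\Phi_n\,\partial_t\Phi_n
=-\frac12\int_B|\nabla\Phi_n(0,\cdot)|^2\le0 .
\]
The functions in the first integral are bounded uniformly in $n$, while
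$a_n+e_n\to u$ and $b_n\to u^m$ in $L^1(D)$. Since
$|a-b|^{m+1}\le(a-b)(a^m-b^m)$ for $a,b\ge0$, we conclude that
\[
\limsup_{n\to\infty}\iint_D|u_n-u|^{m+1}
\le\limsup_{n\to\infty}\iint_D(u_n-u)(u_n^m-u^m)\le0 . \qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorems \ref{main} and \ref{lip}]
Take $u_n$ from Lemma \ref{approx}. By \eqref{modulus} and the Arzel\`a--Ascoli
theorem, a subsequence converges uniformly in $Q'$. Its limit is a continuous
representative of $u$. The Lipschitz bound of Lemma \ref{grad} and the estimate
\eqref{modulus} pass to the limit, which proves Theorem \ref{lip}. So does
\eqref{sup}:
\[
\sup_{I^\theta_\rho(t_0)\times B_\rho(x_0)}u\le C\big(u(t_0,x_0)+\rho^\mu\big)
\qquad\text{for }(t_0,x_0)\in G^\theta_{1/2},\ 0<\rho\le\tfrac14 .
\]
At a free boundary point $u(t_0,x_0)=0$, and Theorem \ref{main} follows.
\end{proof}

\end{document}
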